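\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\dd{\textnormal{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Is}{\mathcal{I}}

\title[Exact relaxation of $\Lambda$-Wright--Fisher processes]{Exact relaxation of $\Lambda$-Wright--Fisher processes with frequency-dependent selection, coordinated mutation and opposing environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

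\begin{abstract}
Cordero, Hummel and V\'echambre proved that $\Lambda$-Wright--Fisher processes with bidirectional mutation are ergodic when selection is dominated by neutral reproduction and mutation. We drop this restriction and determine the exact asymptotics of the convergence. If $\Lambda$ has no dust, or if both individual mutation rates are positive and an explicit resonance is absent, the Wasserstein distance to equilibrium equals $|h(x)|e^{-\lambda t}$ up to an exponentially smaller error, where $h$ is a strictly increasing eigenfunction. For arbitrary mutation, infinite jump activity and non-zero drift, we show that $\lambda$ is at most an explicit boundary exponent, and that the eigenfunction expansion holds if and only if the inequality is strict. Two counterexamples show that the expansion does not extend to all parameters.
\end{abstract}

\maketitle

\section{Introduction}
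A population whose two types mutate into each other is expected to forget its initial composition. Without selection, the mean type frequency approaches its limit exponentially, at the total mutation rate. With selection the moment equations no longer close. If there are also large reproduction events or environmental shocks, the Sturm--Liouville theory of the diffusion case is unavailable. It is then unclear whether a single eigenvalue governs the approach to equilibrium.

We study this question for the $\Lambda$-Wright--Fisher processes of Cordero, Hummel and V\'echambre \cite{CHV}. Building on \cite{Fou,CHS}, they construct a Bernstein dual and prove \cite[Thm.~2.6]{CHV} that, under bidirectional mutation, the process converges weakly to a unique stationary distribution, provided that
\begin{equation}\label{old}
\sum_{\ell=2}^\kappa\beta_\ell(\ell-1)+\mu(-1,1)<\int_{[0,1]}|\log(1-z)|\frac{\Lambda(\dd z)}{z^2}+\nu(-1,1)+\theta_a+\theta_A.
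\end{equation}
Here the $\beta_\ell$ are the selective branching rates of the dual; the other parameters are recalled in Section~\ref{S2}. Cordero and V\'echambre \cite{CV} obtained rates under the stronger assumption
\[
c:=\nu(-1,1)+\theta_a+\theta_A-\mu(-1,1)-\textstyle\sum_\ell\beta_\ell(\ell-1)>0.
\]
They bound the Wasserstein distance by $3e^{-ct/3}$, and the total variation distance by a multiple of $e^{-ct}$ if the dual comes down from infinity in mean. Hummel \cite{Hum} extended the duality and the ergodic theorem to several types, without coordinated events and under an analogue of \eqref{old}. These works do not identify the true order of the distance to equilibrium.

Our contribution has three parts, none of which restricts the strength of selection. First, we prove a one-term eigenfunction expansion with an exponentially smaller remainder (Theorem~\ref{main} and Corollary~\ref{sharp}). Second, we give a necessary and sufficient condition for this expansion when a boundary point can hold the process (Theorem~\ref{dich}). Third, we show that the expansion can fail under \eqref{old}, even with two positive individual mutation rates (Theorem~\ref{counter}).

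We use Bernstein duality only to differentiate the semigroup in the initial frequency, so its recurrence plays no role. The derivative evolves under a positive semigroup. Large neutral reproductions contribute a compact term to its generator, and the drift yields compactness away from its zeros. The problem thereby reduces to a computation at finitely many points.

Section~\ref{S2} presents the model and the results. Section~\ref{S3} constructs the derivative semigroup, Section~\ref{S4} gives two criteria for a spectral gap, and Section~\ref{S5} proves the main results.

\subsection{Notation}
We write $\Cs$, $\Cs^k$ and $L^1$ for the usual function spaces on $[0,1]$, $\Is g(x):=\int_0^xg$, and $v^\pm:=\max(\pm v,0)$. The Wasserstein distance $W_1(\xi,\xi')$ is the supremum of $\xi(f)-\xi'(f)$ over $f\in\Cs^1$ with $\|f'\|_\infty\le1$. Constants $c,C>0$ may change from line to line.

\section{Model and main results}\label{S2}
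Let $\Lambda\neq0$ be a finite measure on $[0,1]$ (neutral reproduction). Let $\mu$ and $\nu$ be finite measures on $(-1,1)\setminus\{0\}$ (coordinated selection and mutation). Let $\theta_a,\theta_A\ge0$ (individual mutation), and let $\sigma$ be a polynomial (frequency-dependent selection). Put
\begin{gather*}
b(x):=x(1-x)\sigma(x)+\theta_a(1-x)-\theta_Ax,\\
s_z(x):=x+zx(1-x),\qquad m_z(x):=(1-|z|)x+z^+.
\end{gather*}
The frequency $X$ of type $a$ is the solution of the SDE \cite[(2.1)]{CHV}. Its semigroup $(P_t)$ is Feller, and its generator acts on $f\in\Cs^2$ by
\begin{align*}
\Ac f={}&\frac{\Lambda(\{0\})}2x(1-x)f''+bf'+\int_{(0,1]}\big[x\,f\circ m_z+(1-x)\,f\circ m_{-z}-f\big]\frac{\Lambda(\dd z)}{z^2}\\
&+\int[f\circ s_z-f]\frac{\mu(\dd z)}{|z|}+\int[f\circ m_z-f]\frac{\nu(\dd z)}{|z|}.
\end{align*}
The mean drift $B:=\Ac\,\mathrm{id}$ is a polynomial with $B(0)=\theta_a+\nu(0,1)$ and $B(1)=-\theta_A-\nu(-1,0)$. We say that \emph{there is mutation} if one of these numbers is non-zero, and that mutation is \emph{bidirectional} if both are. We say that $\Lambda$ has \emph{dust} if $\int_{[0,1]}z^{-1}\Lambda(\dd z)<\infty$, which forces $\Lambda(\{0\})=0$. The \emph{activity} is
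\[
R:=\int_{[0,1]}\frac{\Lambda(\dd z)}{z^2}+\int\frac{(\mu+\nu)(\dd z)}{|z|}\in(0,\infty].
\]

\subsection{Statement of main results}
Define
\[
D(t):=\E_1[X_t]-\E_0[X_t],\qquad\lambda:=-\limsup_{t\to\infty}\frac1t\log D(t).
\]
The following preliminary result rests on the splitting argument of Dubins and Freedman \cite{DF}.

\begin{prop}[Ergodicity]\label{erg}
We have $D(t)=\max_{x,y}W_1(\delta_xP_t,\delta_yP_t)$ and $0\le\lambda<\infty$. If mutation is bidirectional, then $\lambda>0$, $X$ has a unique stationary distribution $\pi$, and $W_1(\xi P_t,\pi)\le D(t)$ for every initial law $\xi$.
\end{prop}

We are concerned with a much finer property.

\begin{defi}[Pure relaxation]
The process $X$ has \emph{pure relaxation} if there are a continuous strictly increasing function $h$, a probability measure $\eta$ on $[0,1]$ and $C,\varepsilon>0$ such that, for all $f\in\Cs^1$, $x,y\in[0,1]$ and $t\ge0$,
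\begin{equation}\label{pure}
\Big|e^{\lambda t}\big(P_tf(y)-P_tf(x)\big)-\big(h(y)-h(x)\big)\,\eta(f')\Big|\le Ce^{-\varepsilon t}\|f'\|_\infty.
\end{equation}
\end{defi}

Let $Z$ be the set of zeros of $b$ in $[0,1]$. If $\theta_a,\theta_A>0$, it is a finite subset of $(0,1)$. We then call $X$ \emph{resonant} if it jumps from some point of $Z$ to another at a positive rate. This requires an atom of $\Lambda$, $\mu$ or $\nu$ at one of finitely many places determined by $b$.

\begin{theo}[Pure relaxation at any selection strength]\label{main}
The process $X$ has pure relaxation in each of the following cases.
\begin{enumerate}
\item $\Lambda$ has no dust.
\item $\theta_a,\theta_A>0$, and either $R=\infty$ or $X$ is not resonant.
\end{enumerate}
\end{theo}

\begin{cor}[Exact distance to equilibrium]\label{sharp}
Assume that $X$ has pure relaxation and that there is mutation. Then $\lambda>0$ and $X$ has a unique stationary distribution $\pi$. Normalize $h$ by $\pi(h)=0$. Then $P_th=e^{-\lambda t}h$ and, uniformly in the initial law $\xi$ and in $f\in\Cs^1$ with $\|f'\|_\infty\le1$,
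\begin{align*}
\E_\xi[f(X_t)]&=\pi(f)+e^{-\lambda t}\xi(h)\,\eta(f')+O(e^{-(\lambda+\varepsilon)t}),\\
W_1(\xi P_t,\pi)&=e^{-\lambda t}|\xi(h)|+O(e^{-(\lambda+\varepsilon)t}).
\end{align*}
If $\Lambda$ has no dust, or if $\theta_a,\theta_A>0$ and $R=\infty$, then moreover
\begin{equation}\label{var}
\lambda=\sup_f\min_{[0,1]}\frac{-(\Ac f)'}{f'}=\inf_f\max_{[0,1]}\frac{-(\Ac f)'}{f'},
\end{equation}
where $f$ runs over the polynomials with $f'>0$ on $[0,1]$.
\end{cor}

Thus $e^{-\lambda t}$ is the exact order of convergence from every starting point but one. By \eqref{var}, polynomials give arbitrarily precise bounds on $\lambda$ from both sides.

With dust and without individual mutation, a type can stay rare for a long time. Its frequency then resembles the exponential of a killed L\'evy process. If $\Lambda$ has dust and $\theta_a=0$, the Laplace exponent for type $a$ is, for $q\in(0,1]$,
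\begin{align*}
\psi_0(q):={}&qb'(0)+\int_{(0,1]}[(1-z)^q-1]\frac{\Lambda(\dd z)}{z^2}+\int[(1+z)^q-1]\frac{\mu(\dd z)}{|z|}\\
&+\int_{(-1,0)}[(1+z)^q-1]\frac{\nu(\dd z)}{|z|}-\int_{(0,1)}\frac{\nu(\dd z)}z.
\end{align*}
Only the last integral can be infinite. If $\Lambda$ has no dust or $\theta_a>0$, put $\psi_0:=-\infty$. Let $\psi_1$ be the function $\psi_0$ of the process $1-X$, and define
\[
\lambda_\partial:=-\max\Big\{\inf_{(0,1)}\psi_0,\ \inf_{(0,1)}\psi_1\Big\}\in[0,\infty].
\]

\begin{theo}[Boundary dichotomy]\label{dich}
Assume that $\Lambda$ has dust and $b\not\equiv0$. If $R<\infty$, assume also that $b$ has at most one zero in $(0,1)$ and that $b'\le0$ there. Then $t^{-1}\log D(t)\to-\lambda$ and $\lambda\le\lambda_\partial$. Moreover,
\[
X\text{ has pure relaxation}\quad\Longleftrightarrow\quad\lambda<\lambda_\partial.
\]
\end{theo}

So either \eqref{pure} holds or the rate is the explicit number $\lambda_\partial$. The extra assumption for $R<\infty$ is automatic if $\sigma$ is non-increasing, as for genic or balancing selection, because $b(x)/(x(1-x))$ is then non-increasing.

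One might hope that bidirectional mutation always implies pure relaxation. This is false, and neither assumption of Theorem~\ref{main}(2) can be omitted.

\begin{theo}[Failure of pure relaxation]\label{counter}
There are parameters with bidirectional mutation, satisfying \eqref{old}, for which $t^{-1}\log D(t)\to-\lambda$ but $e^{\lambda t}D(t)\to0$. They can be chosen such that
\begin{enumerate}
\item $R=\infty$ and $\theta_A>0=\theta_a$, or such that
\item $\theta_a,\theta_A>0$.
\end{enumerate}
\end{theo}

\begin{remark}[Remaining cases]
We do not decide pure relaxation when $\Lambda$ has dust and $b\equiv0$. The same goes for $R<\infty$ when $b$ violates the assumption of Theorem~\ref{dich} and, in addition, $\theta_a\theta_A=0$ or $X$ is resonant. Proposition~\ref{erg} does cover these cases.
\end{remark}

\subsection{Discussion of related results}
\subsubsection{The case without mutation}
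Here $D\equiv1$ and $\lambda=0$. With $h(0)=0$, \eqref{pure} says that $\delta_xP_t$ converges to the Bernoulli law with parameter $h(x)$, exponentially fast and uniformly in $x$. Without dust, Theorem~\ref{main} thus adds a rate to \cite[Thm.~2.4]{CHV}. With dust and $\Lambda(\{1\})=0$, the condition $\lambda_\partial>0$ means that $\psi_0'(0+)$ and $\psi_1'(0+)$ are negative. This is the regime with two attractive boundaries of \cite{CHV1}, where exponential estimates are already proved. The comparison with L\'evy processes near the boundary also comes from that work.

\subsubsection{The case with mutation}
Eigenfunction expansions are classical for the Wright--Fisher diffusion; for neutral $\Lambda$-processes see \cite{Gri}. Intertwining a monotone semigroup with a Feynman--Kac semigroup is a known technique \cite{CJ,BJ}, and \eqref{var} is an analogue of the formula of Chen and Wang \cite{CW}. Closest to our approach is the work of Cloez \cite{Clo} on jump-diffusions. His Remark~3.3 notes that a positive eigenfunction of the derivative semigroup, if one exists, gives the Wasserstein rate. Our task is to decide whether a spectral gap exists. Perron--Frobenius theory for non-local equations with drift is developed in \cite{CG,FGM}. The mechanism behind Theorem~\ref{counter} is that of weakly subcritical branching processes in random environment \cite{GKV}.

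\section{Properties of the derivative semigroup}\label{S3}
\subsection{Construction}
This subsection does not use $\Lambda\ne0$.

\begin{lemme}\label{smooth}
For each $k\in\N$ there is $c_k$ such that $\sup_te^{-c_kt}\|P_tf\|_{\Cs^k}<\infty$ for every polynomial $f$. If $\Lambda(\{0\})>0$, then $P_1$ is bounded from $\Cs$ to $\Cs^2$.
\end{lemme}
\begin{proof}
For $v\in\R^{n+1}$ put $H(x,v):=\sum_iv_i\binom nix^i(1-x)^{n-i}$. Bernstein duality \cite[Thm.~2.2, Lemmas~4.1 and~5.1]{CHV}, which does not require \eqref{old}, states that $\E_x[H(X_t,v)]=\E_v[H(x,V_t)]$. Here $V_t\in\R^{L_t+1}$, $\|V_t\|_\infty\le\|v\|_\infty$, and $L$ is a conservative Markov chain with $L_0=n$ and polynomially bounded rates.

From state $n$, the upward jumps of $L$ have size $O(n)$, and the sum of their sizes times their rates is $O(n)$. The jump to $n-1$ has rate at least $\Lambda(\{0\})\binom n2$. So the generator of $L$ maps $n^k$ to at most $c_kn^k-\frac12\Lambda(\{0\})n^{k+1}$. Hence $y(t):=\E_n[L_t^k]\le e^{c_kt}n^k$ for all $k$. Dynkin's formula and Jensen's inequality now give
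\[
y'\le c_ky-\tfrac12\Lambda(\{0\})\,y^{1+1/k}.
\]
If $\Lambda(\{0\})>0$, then $y(1)$ is therefore bounded uniformly in $n$.

Since $|\partial_x^kH(x,V_t)|\le(2L_t)^k\|v\|_\infty$, the first claim follows. For the second, the Bernstein polynomials $f_n$ of $f\in\Cs$ satisfy $\|P_1f_n\|_{\Cs^3}\le C\|f\|_\infty$, and $P_1f_n\to P_1f$ uniformly.
\end{proof}

For $g\in\Cs^2$ define
\begin{align*}
Gg:={}&\frac{\Lambda(\{0\})}2\big(x(1-x)g'\big)'+(bg)'\\
&+\int[s_z'\,g\circ s_z-g]\frac{\mu(\dd z)}{|z|}+\int[m_z'\,g\circ m_z-g]\frac{\nu(\dd z)}{|z|}\\
&+\int_{(0,1]}\Big[(1-z)\big(x\,g\circ m_z+(1-x)\,g\circ m_{-z}\big)-g+\int_{m_{-z}(x)}^{m_z(x)}g\Big]\frac{\Lambda(\dd z)}{z^2}.
\end{align*}
The last bracket is $O(z^2\|g\|_{\Cs^2})$ and the other two are $O(|z|\|g\|_{\Cs^1})$. Thus $G:\Cs^2\to\Cs$ is bounded, $(\Ac f)'=Gf'$ for $f\in\Cs^3$, and $G1=B'$. We single out the part
\[
K_\delta g(x):=\int_{(\delta,1]}\Big(\int_{m_{-z}(x)}^{m_z(x)}g\Big)\frac{\Lambda(\dd z)}{z^2}.
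\]
We write $K:=K_\delta$, where $\delta>0$ is so small that $\Lambda((\delta,1])>0$ if $\Lambda((0,1])>0$. Inspecting each term, and using $b(0)\ge0\ge b(1)$ at the endpoints, gives the minimum principle
\begin{equation}\label{min}
g\ge0,\quad g(x)=0\quad\Longrightarrow\quad Gg(x)\ge Kg(x)\ge0.
\end{equation}

\begin{lemme}\label{Q}
The closure of $G$ generates a positive $C_0$-semigroup $(Q_t)$ on $\Cs$, and $(P_tf)'=Q_tf'$ for $f\in\Cs^1$. It extends to a contraction semigroup on $L^1$, and
\[
e^{t\min B'}\le Q_t1\le e^{t\max B'},\qquad D(t)=\int_0^1Q_t1.
\]
The operators $G-K$ and $G-\chi$, $\chi\in\Cs$, also generate positive semigroups.
\end{lemme}
\begin{proof}
By \eqref{min}, $G-\max B'$ satisfies the positive maximum principle. For a polynomial $f$ and $\alpha>c_4$, the function $u:=\int_0^\infty e^{-\alpha t}P_tf\,\dd t$ lies in $\Cs^3$ and solves $(\alpha-\Ac)u=f$. So $(\alpha-G)u'=f'$, and $\alpha-G$ has dense range. The Hille--Yosida theorem \cite[Thm.~4.2.2]{EK} yields $(Q_t)$. Uniqueness of Laplace transforms gives $P_tf(y)-P_tf(x)=\int_x^yQ_tf'$, which extends to $f\in\Cs^1$ by density.

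For $g\ge0$ and $f=\Is g$ we get $\int Q_tg=P_tf(1)-P_tf(0)\le f(1)-f(0)=\int g$. The bounds on $Q_t1$ follow from $\partial_tQ_t1=Q_tB'$. Finally, $G-K$ and $G-\chi$ are bounded perturbations of $G$. By \eqref{min} they satisfy the positive maximum principle after subtraction of a constant.
\end{proof}

In particular $X$ is stochastically monotone, $D$ is non-increasing, and $0\le\lambda<\infty$.

\subsection{Weights and irreducibility}
A \emph{weight} is a continuous integrable $w:[0,1]\to(0,\infty]$ which is infinite at finitely many points at most, and $\Cs^2$ on $\Omega:=\{w<\infty\}$. The formula for $G$ defines $Gw:\Omega\to(-\infty,\infty]$, with $0\cdot\infty=0$. Let $E_w:=\{g:g/w\in C_0(\Omega)\}$, with norm $\|g\|_w:=\sup_\Omega|g|/w$. Then $\Cs\subset E_w\subset L^1$, densely and continuously. We call $w$ \emph{admissible} if $Gw/w$ is bounded above on $\Omega$. The weight $1$ is admissible and gives the space $\Cs$.

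\begin{lemme}\label{weight}
Let $w$ be a weight, $a\in\R$ and $\chi\in\Cs$.
\begin{enumerate}
\item If $(G-\chi)w\le aw$ on $\Omega$, then $\|e^{t(G-\chi)}g\|_w\le e^{at}\|g\|_w$ for $g\in\Cs$.
\item If $Gw\le aw-c$ on $\Omega$ for some $c>0$, then $\int_0^\infty e^{-at}D(t)\,\dd t<\infty$.
\end{enumerate}
\end{lemme}
\begin{proof}
Let $g\in\Cs^2$ with $M:=\sup g/w>0$. The supremum is attained at some $x\in\Omega$. The argument for \eqref{min} applies to $Mw-g$ and gives $Gg(x)\le MGw(x)$.

In case (1), applying this to $\pm g$ gives $\|(\alpha-G+\chi)g\|_w\ge(\alpha-a)\|g\|_w$. This bounds the resolvent, and Euler's formula bounds the semigroup.

In case (2), $u:=\int_0^Te^{-at}Q_t1\,\dd t$ satisfies $(a-G)u=1-e^{-aT}Q_T1<1$. If $g\in\Cs^2$ is close to $u$ in the graph norm, then $1>(a-G)g(x)\ge Mc$. Hence $u\le w/c$. Integrate over $[0,1]$ and let $T\to\infty$.
\end{proof}

From now on $E$ denotes $L^1$ or $E_w$ with $w$ admissible. The semigroups of Lemma~\ref{Q} extend to positive $C_0$-semigroups on $E$, with $\Cs^2$ as a core.

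The operators $\Is$ and $K$ are compact on $E$. Indeed, $\Is:E_w\to\Cs$ is compact by the Arzel\`a--Ascoli theorem, and $K$ is $\Is$ followed by a bounded operator on $\Cs$. On $L^1$, both map boundedly into the Sobolev space $W^{1,1}$.

For $z>0$, the interval $[m_{-z}(x),m_z(x)]$ is a neighborhood of $x$ in $[0,1]$. So if $\Lambda((0,1])>0$, then
\begin{equation}\label{Kpos}
g\in E,\ g\ge0,\ g\ne0\quad\Longrightarrow\quad Kg\in\Cs,\ Kg\ge0,\ Kg\ne0.
\end{equation}

\begin{lemme}[Irreducibility]\label{irr}
Assume that $E=\Cs$ or $\Lambda((0,1])>0$. For large $\alpha$ and every non-zero $g\ge0$ in $E$, the function $(\alpha-G)^{-1}g$ is bounded below by a positive constant.
\end{lemme}
\begin{proof}
We have $(\alpha-G)^{-1}\ge(\alpha-G)^{-1}K(\alpha-G+K)^{-1}$. By \eqref{Kpos} it thus suffices to treat $E=\Cs$. We fix $x_0$ and show that the measure $m(g):=(\alpha-G)^{-1}g(x_0)$ has full support.

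Suppose that its support $F$, which is non-empty, is not $[0,1]$. For $0\le g\in\Cs^2$ we have $m((G-\alpha)g)=-g(x_0)\le0$. We contradict this by finding $g$ such that $(G-\alpha)g\ge0$ on $F$, with strict inequality somewhere on $F$.

If $\Lambda((0,1])>0$, take $g$ with zero set $F$. Then $Gg\ge Kg$ on $F$, and $Kg>0$ at every point of $F$ in the closure of $[0,1]\setminus F$.

Otherwise $\Lambda(\{0\})>0$. By symmetry we may assume that there are $y<y'$ with $y\in F$ and $(y,y']\cap F=\emptyset$. Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,(y+y')/2]$ and to $0$ on $[y',1]$. If $y=0$, take $g=x\zeta$. It vanishes on $F$, and $Gg(0)\ge\Lambda(\{0\})/2$. If $y>0$, take $g=((x-y+\epsilon)^+)^3\zeta$. On $(y-\epsilon,y]$, convexity shows that a jump with $|z|\le(y'-y)/2$ contributes at least $-|z|(g+g')$ to its bracket in $G$. The other jumps have finite rate. So on this interval, for small $\epsilon$,
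\[
(G-\alpha)g\ge\tfrac12\Lambda(\{0\})x(1-x)g''-C(g+g')>0.
\]
On the rest of $F$ we have $g=0$, and \eqref{min} applies.
\end{proof}

\section{Two criteria for a spectral gap}\label{S4}
Write $\omega_E(T)$ for the growth bound on $E$ of the semigroup generated by $T$. Since $1\in E\subset L^1$, we have
\begin{equation}\label{omega}
\omega_E(G)\ge-\lambda>-\infty.
\end{equation}
We use three standard facts about $C_0$-semigroups.
\begin{itemize}
\item[(F1)] For a positive semigroup on $L^1$ or $C_0(\Omega)$, the growth bound equals the spectral bound of the generator. If finite, it belongs to the spectrum \cite[Sect.~5.3]{ABHN}.
\item[(F2)] A compact perturbation of the generator does not change the essential growth bound \cite[Prop.~IV.2.12]{EN}.
\item[(F3)] Let $(T_t)$ be positive and irreducible on one of these spaces, with essential growth bound smaller than its growth bound $\omega$. Then there are a strictly positive function $g_*$ and a strictly positive functional $\eta$ such that $e^{-\omega t}T_t$ converges to $\eta(\cdot)g_*$ exponentially fast in operator norm \cite[Sect.~VI.3]{EN2}.
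\end{itemize}

\begin{prop}\label{gap}
Assume that $\omega_E(G-K)<\omega_E(G)$, or that $E=\Cs$ and $Q_1$ is compact. Then $X$ has pure relaxation, $\omega_E(G)=-\lambda$, and $h'\in E$ is a strictly positive eigenfunction of $G$, with dual eigenmeasure $\eta$.
\end{prop}
\begin{proof}
By (F2), \eqref{omega} and Lemma~\ref{irr}, (F3) applies to $(Q_t)$ on $E$. Normalize $\eta(1)=1$, so that $\eta$ restricted to $\Cs$ is a probability measure. Put $h:=\Is g_*$. Integrating the estimate for $Q_tf'$ over $[x,y]$ gives \eqref{pure} with $-\omega_E(G)$ in place of $\lambda$. The choice $f=\mathrm{id}$, $x=0$, $y=1$ shows that the two numbers agree.
\end{proof}

When $\Lambda$ has dust, we index all jumps by a single variable $j$ with intensity $\Pi(\dd j)$. Jump $j$ applies a map $\phi_j$, and its rate at $x$ carries a factor $p_j(x)$. The neutral jumps are $(\phi_j,p_j)=(m_z,x)$ and $(m_{-z},1-x)$, each with intensity $z^{-2}\Lambda(\dd z)$. The others are $(s_z,1)$ and $(m_z,1)$, with intensities $|z|^{-1}\mu(\dd z)$ and $|z|^{-1}\nu(\dd z)$. With $|j|:=|z|$, we have
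\[
|\phi_j(x)-x|\le|j|,\qquad\int|j|\,\Pi(\dd j)<\infty,\qquad\int p_j\,\Pi(\dd j)=R.
\]
Moreover $\Ac f=bf'+Jf$, where $Jf:=\int p_j(f\circ\phi_j-f)\Pi(\dd j)$, and
\begin{equation}\label{Gdust}
Gg=(bg)'+\int p_j\,(\phi_j'\,g\circ\phi_j-g)\,\Pi(\dd j)+K_0g.
\end{equation}
The next result shows that only the zeros of $b$ can obstruct a spectral gap.

\begin{prop}[Localization]\label{loc}
Assume that $\Lambda$ has dust. Let $E=E_w$ with $\{w=\infty\}\subset Z$, or let $E=L^1$ and $R<\infty$. Suppose that $\omega_E(G-\chi)<\omega_E(G)$ for some $\chi\in\Cs$ that vanishes near $Z$. Then the conclusions of Proposition~\ref{gap} hold.
\end{prop}
\begin{proof}
\emph{Step 1: multiplication by $\chi$ is compact from the domain of $G$ to $E$.} Put $u:=\chi/b\in\Cs$, which is not zero. For $g\in\Cs^2$, the identities $\Ac\Is g=bg+J\Is g$ and $(\Ac\Is g)'=Gg$ give
\begin{equation}\label{key}
\chi g=\ell(g)\,u+u\,\Is Gg-u\,J\Is g,\qquad\ell(g):=\Ac\Is g(0).
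\end{equation}
The operator $uJ\Is$ is compact on $E$. If $E=L^1$ and $R<\infty$, this is because $J\Is$ maps $L^1$ boundedly into $W^{1,1}$. If $E=E_w$, the jumps with $|j|>\epsilon$ contribute a compact operator, since $\Is:E_w\to\Cs$ is compact. For small $\epsilon$ the others contribute norm at most $C\int_{|j|\le\epsilon}|j|\Pi(\dd j)$, as $w$ is bounded near the support of $u$. This bound tends to $0$ with $\epsilon$. Finally, \eqref{key} itself shows that $\ell$ is bounded for the graph norm. So all three terms in \eqref{key} are compact for that norm.

\emph{Step 2.} For $\operatorname{Re}\alpha>\omega_E(G-\chi)$ put $T_\alpha:=(\alpha-G+\chi)^{-1}$. Then
\[
\alpha-G=(1-\chi T_\alpha)T_\alpha^{-1},\qquad\alpha-G+K=\big(1-(\chi-K)T_\alpha\big)T_\alpha^{-1}.
\]
The operators $\chi T_\alpha$ and $KT_\alpha$ are compact, analytic in $\alpha$, and tend to $0$ as $\alpha\to+\infty$. By the analytic Fredholm theorem, the resolvents of $G$ and $G-K$ are meromorphic in this half-plane.

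Put $s:=\omega_E(G)$. Since $0\le e^{t(G-K)}\le Q_t$, we have $\omega_E(G-K)\le s$. Suppose that equality holds. By (F1), $s$ is a pole of both resolvents. The leading Laurent coefficients are non-zero positive operators. They provide a non-zero $g\ge0$ with $(G-K)g=sg$, and a non-zero positive functional $\Gamma$ with $G^*\Gamma=s\Gamma$. Hence $\Gamma(Kg)=0$. But Lemma~\ref{irr} and \eqref{Kpos} give, for large $\alpha$,
\[
\Gamma(Kg)=(\alpha-s)\,\Gamma\big((\alpha-G)^{-1}Kg\big)\ge c\,\Gamma(1)>0,
\]
where $\Gamma(1)>0$ because $\Cs$ is dense in $E$. Thus $\omega_E(G-K)<s$.
\end{proof}

\section{Proofs of the main results}\label{S5}
\subsection{The case without dust: Proof of Theorem \ref{main}(1)}\label{nodust}
Take $E=\Cs$. If $\Lambda(\{0\})>0$, then $Q_1g=(P_1\Is g)'$ is bounded from $\Cs$ to $\Cs^1$ by Lemma~\ref{smooth}, so $Q_1$ is compact. Otherwise the constant $K_\delta1=\int_{(\delta,1]}z^{-1}\Lambda(\dd z)$ tends to $\infty$ as $\delta\to0$. Hence $\omega_\Cs(G-K_\delta)\le\max B'-K_\delta1<-\lambda$ for small $\delta$. In both cases Proposition~\ref{gap} applies.\qed

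\subsection{The zeros of the drift: Proof of Theorem \ref{dich}}
We first show that waiting at a zero of $b$ without jumping is not the likeliest way to retain the initial condition.

\begin{lemme}\label{renewal}
Let $R<\infty$ and $x_*\in Z$. If $x_*\in(0,1)$ or $\Lambda(\{1\})>0$, then $\lambda<R+b'(x_*)^-$.
\end{lemme}
\begin{proof}
In both cases there is an interval $U$, a neighborhood of $x_*$ in $[0,1]$, such that $Kg\ge c\1_U\int_Ug$ for $g\ge0$. Let $\varphi_t$ be the flow of $\dot x=b(x)$. The operator $g\mapsto(bg)'$ generates the semigroup $g\mapsto\varphi_t'\,g\circ\varphi_t$. By \eqref{Gdust}, $G+R$ is the sum of this operator and a bounded operator on $L^1$ that dominates $K$. So Duhamel's formula gives $k\ge u+c\,u*k$, where
\[
k(t):=e^{Rt}\int_UQ_t\1_U\le e^{Rt}D(t),\qquad u(t):=|\varphi_t(U)\cap U|.
\]
Put $\gamma:=b'(x_*)^-$. The distance $y$ of a trajectory from $x_*$ satisfies $\dot y\ge-\gamma y-Cy^2$. Hence $u(t)\ge c'e^{-\gamma t}/(1+t)$, and there is $\alpha<\gamma$ with $c\int_0^\infty e^{\alpha t}u(t)\,\dd t>1$. The renewal inequality then forces $\int_0^\infty e^{\alpha t}k(t)\,\dd t=\infty$, so $\lambda\le R+\alpha$.
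\end{proof}

\begin{lemme}\label{lyap}
Work under the assumptions of Theorem~\ref{dich}. For $i\in\{0,1\}$, let $q_i\in(0,1)$ if $b(i)=0$, and $q_i=1$ otherwise. Put
\[
w(x):=x^{q_0-1}(1-x)^{q_1-1},\qquad\bar\psi:=\max\{\psi_0(q_0),\psi_1(q_1)\}.
\]
Then $w$ is admissible and $\omega_{E_w}(G)\le\max\{\bar\psi,-\lambda\}$. If $\bar\psi<-\lambda$, the conclusions of Proposition~\ref{gap} hold on $E_w$.
\end{lemme}
\begin{proof}
For $n\ge0$ let $\rho:=e^{-nb^2}$ and $\tilde w:=\rho w$. The weights $w$ and $\tilde w$ define equivalent norms. Put $r_j:=\phi_j'\,\tilde w\circ\phi_j/\tilde w$, with $r_j:=0$ for the constant maps $m_{\pm1}$. Then
\begin{equation}\label{ratio}
\frac{G\tilde w}{\tilde w}=\frac{(b\tilde w)'}{\tilde w}+\int p_j(r_j-1)\,\Pi(\dd j)+\frac{K_0\tilde w}{\tilde w}.
\end{equation}

\emph{Uniform bounds.} The first term is bounded, since $b$ vanishes where $w$ is singular. Next,
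\begin{equation}\label{rj}
r_j\le(1+|j|)\,\rho\circ\phi_j/\rho\le1+C_n|j|.
\end{equation}
By symmetry it suffices to check this for $\phi_j=m_z$ and $\phi_j=s_z$ with $0<z<1$. Then $w\circ\phi_j/w\le(1-x)/(1-\phi_j)$. The product $\phi_j'(1-x)/(1-\phi_j)$ equals $1$ for $m_z$, and $1+z(1-x)/(1-zx)\le1+z$ for $s_z$. Finally, $\int_{m_{-z}(x)}^{m_z(x)}w\le Czw(x)$. For $z\le1/2$ this holds because $w\le4w(x)$ on the interval, and for $z>1/2$ because $1\le w\in L^1$. So \eqref{ratio} is bounded above on $\Omega$, and $w$ is admissible. By Fatou's lemma, \eqref{ratio} is upper semicontinuous on $(0,1)$.

\emph{Boundary zeros.} Let $b(0)=0$ and $x\to0$. The first term in \eqref{ratio} tends to $q_0b'(0)$. The third tends to $0$ by dominated convergence. Also $r_j\to\phi_j'(0)^{q_0}$ if $\phi_j(0)=0$, and $r_j\to0$ otherwise. By \eqref{rj} and Fatou's lemma, $\limsup_{x\to0}G\tilde w/\tilde w\le\psi_0(q_0)$. The point $1$ is symmetric.

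\emph{Interior zeros.} Let $x\in Z\cap(0,1)$ and $n\to\infty$, so that $\rho\downarrow\1_Z$. The first term in \eqref{ratio} equals $b'(x)$, and the third tends to $0$. We have $r_j(x)\le1+|j|$, and $r_j(x)\to0$ unless $\phi_j(x)$ is another interior zero. The exceptional jumps have finite total rate, since $Z$ is finite. So if $R=\infty$, then \eqref{ratio} tends to $-\infty$. If $R<\infty$, there are no exceptional jumps. The limit is then $b'(x)-R$, which is smaller than $-\lambda$ by Lemma~\ref{renewal}. Fix $n$ such that \eqref{ratio} is smaller than $-\lambda$ at all interior zeros.

\emph{Conclusion.} Suppose that $\omega_{E_w}(G)>\bar\psi$; by \eqref{omega} this is the case if $\bar\psi<-\lambda$. By the above and \eqref{omega}, there is $a<\omega_{E_w}(G)$ such that $G\tilde w\le a\tilde w$ near $Z$. Choose $\chi\in\Cs$ vanishing near $Z$ and so large elsewhere that $(G-\chi)\tilde w\le a\tilde w$ on $\Omega$. By Lemma~\ref{weight}(1), Proposition~\ref{loc} applies. In particular $\omega_{E_w}(G)=-\lambda$. This proves both remaining claims.
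\end{proof}

For the lower bound, put $f_y(x):=y(1-e^{-x/y})$ for $0<y\le1$. Then $0\le f_y'\le1$ and $f_y(x)\ge\frac12\min(x,y)$.

\begin{lemme}\label{levy}
Assume that $\psi_0$ is finite. Let $q\in(0,1)$ and $v:=\psi_0'(q)$, and put
\[
x_t:=e^{-v^+t},\qquad y_t:=e^{-v^-t},\qquad I(q):=qv^++(1-q)v^--\psi_0(q).
\]
Then $\Delta_q(t):=P_tf_{y_t}(x_t)-P_tf_{y_t}(0)$ satisfies $\liminf_{t\to\infty}t^{-1}\log\Delta_q(t)\ge-I(q)$.
\end{lemme}
\begin{proof}
Let $r:=\int_{(0,1)}z^{-1}\nu(\dd z)<\infty$, and let $\tilde G$ belong to the model with $\nu$ restricted to $(-1,0)$. Then $G-\tilde G+r$ is bounded and positive, so $Q_t\ge e^{-rt}e^{t\tilde G}$. We may therefore assume that $r=0$. Then $0$ is absorbing and $\Delta_q(t)=\E_{x_t}[f_{y_t}(X_t)]$.

Since $\Lambda$ has dust, the jumps of $X$ are summable and need no compensation. Fix $x_0\in(0,1)$. From the Poisson measures driving $X$, build a L\'evy process $Y$ of bounded variation, with $Y_0=0$ and drift $b'(0)-\|b''\|_\infty x_0$. It jumps by $\log(1-z)$ at neutral events (it is sent to $-\infty$ if $z=1$), by $\log(1+z-x_0z^+)$ at selective events, and by $\log(1+z)$ at mutation events.

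Let $\xi_s:=xe^{Y_s}$ with $x\le X_0$. We claim that $\xi\le X$ as long as $\xi$ stays below $x_0$. Indeed, the drift of $\xi$ is then at most $b(\xi)$. When $X$ jumps by the map $\phi_j$, we have $\xi_s\le\phi_j(\xi_{s-})$. So $(\xi-X)^+$ grows continuously at relative rate at most $\|b'\|_\infty$, and by a factor at most $1+|j|$ at jumps. It vanishes by Gronwall's lemma.

Let $\psi^Y(q):=\log\E[e^{qY_1}]$ and $\epsilon>0$. Choose $x_0$ so small that $|\psi^Y(q)-\psi_0(q)|<\epsilon$ and $|(\psi^Y)'(q)-v|<\epsilon$. Under the measure with density $e^{qY_t-t\psi^Y(q)}$, the process $Y$ has mean $(\psi^Y)'(q)$. By the strong law of large numbers, the event $A_t:=\{\sup_{s\le t}|Y_s-vs|\le\epsilon t\}$ has tilted probability tending to $1$. Hence, for large $t$,
\[
\P(A_t)\ge\tfrac12e^{(\psi_0(q)-qv-2\epsilon)t}.
\]
Take $X_0=x_t$ and $x=x_0e^{-\epsilon t}x_t$. On $A_t$ we have $\xi\le x_0$ on $[0,t]$, so $X_t\ge\xi_t\ge x_0e^{-2\epsilon t}y_t$. Therefore $\Delta_q(t)\ge\frac14x_0e^{-(I(q)+4\epsilon)t}$.
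\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
\emph{The bound on $\lambda$.} Suppose that $\psi_0$ is finite. It is convex and extends continuously to $[0,1]$; let $q_*\in[0,1]$ be a minimizer. As $q\to q_*$, we have $qv^++(1-q)v^-\to0$. Indeed, $v\to0$ if $q_*$ is interior, $v$ is bounded and non-negative if $q_*=0$, and $v$ is bounded and non-positive if $q_*=1$. So $I(q)\to-\inf\psi_0$. Since $D(t)\ge\Delta_q(t)$, Lemma~\ref{levy} and symmetry give
\[
\liminf_{t\to\infty}t^{-1}\log D(t)\ge-\lambda_\partial.
\]
Hence $\lambda\le\lambda_\partial$, and $t^{-1}\log D(t)$ converges if $\lambda=\lambda_\partial$.

\emph{Sufficiency.} If $\lambda<\lambda_\partial$, we can choose $q_0,q_1$ in Lemma~\ref{lyap} with $\bar\psi<-\lambda$. So $X$ has pure relaxation, and again $t^{-1}\log D(t)$ converges.

\emph{Necessity.} Suppose that \eqref{pure} holds and that $\lambda=\lambda_\partial$, say $\lambda=-\inf\psi_0$. If $\psi_0$ were affine, then $\Lambda$ would be a multiple of $\delta_1$, and $\mu=0=\nu(-1,0)$. We would get $R<\infty$ and $\lambda=R+b'(0)^-$, contradicting Lemma~\ref{renewal}. So $\psi_0''>0$ on $(0,1)$.

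Let $q\in(0,1)\setminus\{q_*\}$. Then $\psi_0(q)>-\lambda\ge\inf\psi_1$. Lemma~\ref{lyap} with $q_0=q$ and a suitable $q_1$ gives $\omega_{E_w}(G)\le\psi_0(q)$. Since $\|f_y'\|_w\le y^{1-q}$ and $\int_0^xw\le Cx^q$,
\[
\Delta_q(t)=\int_0^{x_t}Q_tf_{y_t}'\le x_t^q\,y_t^{1-q}\,e^{\psi_0(q)t+o(t)}=e^{-I(q)t+o(t)}.
\]
This matches Lemma~\ref{levy}. Now let $q$ range over an open interval with endpoint $q_*$, so short that $I(q)-\lambda<\varepsilon$ on it. Then \eqref{pure} implies
\[
\big(h(x_t)-h(0)\big)\,\eta(f_{y_t}')=e^{-(I(q)-\lambda)t+o(t)}.
\]
The sign of $v$ is constant on the interval, so the left-hand side depends on $(q,t)$ only through $|v|t$. Hence $(I(q)-\lambda)/|v|$ does not depend on $q$. This ratio equals $\vartheta(q)$ if $v>0$ and $1-\vartheta(q)$ if $v<0$, where
\[
\vartheta(q):=q-\frac{\psi_0(q)+\lambda}{\psi_0'(q)},\qquad\vartheta'=\frac{(\psi_0+\lambda)\,\psi_0''}{(\psi_0')^2}>0.
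\]
This is a contradiction.
\end{proof}

\subsection{Individual mutation: Proof of Theorem \ref{main}(2)}\label{indiv}
We may assume that $\Lambda$ has dust. Here $\lambda_\partial=\infty$. If the assumptions of Theorem~\ref{dich} hold, we conclude by Lemma~\ref{lyap} with $w=1$. Otherwise $R<\infty$, $X$ is not resonant, and $b'\ge0$ at some interior zero, since $b'$ cannot be negative at two consecutive zeros. Lemma~\ref{renewal} gives $\lambda<R$. Fix $a\in(-R,-\lambda)$.

Let $\rho:=e^{-nb^2}$ and $0\le g\in\Cs^2$. Integrate \eqref{Gdust} against $\rho$. Integration by parts, whose boundary terms are non-positive, and the substitutions $y=\phi_j(x)$ give $\int\rho\,Gg\le\int k_n\,g$, where
\[
k_n(y):=-b(y)\rho'(y)-R\rho(y)+\int\1_{\{y\in\phi_j([0,1])\}}\,\rho(\phi_j^{-1}(y))\,\Pi(\dd j)+R\int_0^1\rho.
\]
The constant maps are omitted here. As $\Pi$ is finite, $k_n$ is bounded and upper semicontinuous. For $y\in Z$, non-resonance gives $k_n(y)\to-R$ as $n\to\infty$. So for some $n$ we have $k_n\le a\rho$ near $Z$. Choose $\chi\in\Cs$ vanishing near $Z$ with $k_n-\chi\rho\le a\rho$ everywhere.

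Then $\int\rho\,(G-\chi)g\le a\int\rho g$. By approximation this holds for all $g\ge0$ in the domain of $G$ on $\Cs$. Hence $\int\rho\,e^{t(G-\chi)}g\le e^{at}\int\rho g$, and $\omega_{L^1}(G-\chi)\le a<-\lambda$. By \eqref{omega}, Proposition~\ref{loc} applies.\qed

\subsection{Ergodicity: Proof of Corollary \ref{sharp} and Proposition \ref{erg}}
By Lemma~\ref{Q}, $|P_tf(y)-P_tf(x)|\le D(t)\|f'\|_\infty$, with equality for $f=\mathrm{id}$, $x=0$, $y=1$. This proves the formula for $D(t)$. A stationary distribution $\pi$ exists by the Feller property and compactness. It satisfies $W_1(\xi P_t,\pi)\le D(t)$, so it is unique if $\lambda>0$.

\begin{proof}[Proof of Corollary \ref{sharp}]
Integrating \eqref{pure} against $\pi(\dd x)\xi(\dd y)$ gives the first expansion. The supremum over $f$ gives the second. In particular $e^{\lambda t}(P_t\,\mathrm{id}-\pi(\mathrm{id}))\to h$ uniformly, so $P_th=e^{-\lambda t}h$. If $\lambda=0$, strict monotonicity of $h$ would make $0$ and $1$ absorbing. Then $B(0)=B(1)=0$, which is excluded.

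In the cases stated for \eqref{var}, Sections~\ref{nodust} and~\ref{indiv} apply Proposition~\ref{gap} on $\Cs$. For a polynomial $g>0$, the identity $\eta(Gg)=-\lambda\eta(g)$ gives $\min(-Gg/g)\le\lambda\le\max(-Gg/g)$. Polynomials are dense in $\Cs^2$ and hence form a core. So there are polynomials $g_n\to h'$ with $Gg_n\to-\lambda h'$ uniformly. As $\min h'>0$, we get $-Gg_n/g_n\to\lambda$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{erg}]
It remains to prove $\lambda>0$ under bidirectional mutation. By Theorem~\ref{main}(1) and Corollary~\ref{sharp} we may assume that $\Lambda((0,1])>0$. Let $y$ be the largest point in the support of a stationary distribution $\pi$. Then $y>0$, since $\pi(B)=0<B(0)$. If $y<1$, then $f(x):=((x-y)^+)^3$ satisfies $\Ac f\ge0$ on $[0,y]$ and $\Ac f(y)>0$, contradicting $\pi(\Ac f)=0$. So the support contains $1$, and likewise $0$.

Apply this to limit points of the time averages of $\delta_0P_t$ and $\delta_1P_t$. It follows that $\P_0(X_t>1/2)$ and $\P_1(X_t<1/2)$ are not identically zero. Both are non-decreasing in $t$ by stochastic monotonicity, so both exceed some $\gamma>0$ at some time $t$. For increasing $f\in\Cs^1$ we obtain
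\[
P_tf(1)\le(1-\gamma)f(1)+\gamma f(\tfrac12),\qquad P_tf(0)\ge(1-\gamma)f(0)+\gamma f(\tfrac12).
\]
Thus $Q_t$ has norm at most $1-\gamma$ on $L^1$, and $\lambda>0$.
\end{proof}

\subsection{Counterexamples: Proof of Theorem \ref{counter}}
In each case we find $a\in\R$ such that
\begin{equation}\label{goal}
\int_0^\infty e^{-at}D(t)\,\dd t<\infty\qquad\text{and}\qquad\liminf_{t\to\infty}t^{-1}\log D(t)\ge a.
\end{equation}
Since $D$ is non-increasing, this implies $e^{-at}D(t)\to0$ and $t^{-1}\log D(t)\to a=-\lambda$.

\begin{proof}[Proof of (1)]
For small $\epsilon>0$ take
\[
\sigma=0,\quad\theta_a=0,\quad\theta_A=\tfrac{11}{20},\quad\mu=\tfrac12\delta_{1/2},\quad\nu=\tfrac\epsilon2\delta_{1/2},\quad\Lambda(\dd z)=\epsilon z\,\dd z.
\]
Then $\Lambda$ has dust, $R=\infty$, and \eqref{old} holds with all $\beta_\ell=0$. We have $\psi_1=-\infty$ and
\[
\psi_0(q)=-\theta_Aq+(3/2)^q-1-\epsilon+\epsilon\int_0^1[(1-z)^q-1]\frac{\dd z}z.
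\]
For $\epsilon=0$ the minimizer lies in $(0,1)$, because $\log\frac32<\theta_A<\frac32\log\frac32$. The minimizer $q$ for $\epsilon>0$ converges to it as $\epsilon\to0$. Put $a:=\psi_0(q)=-\lambda_\partial$. The second part of \eqref{goal} follows from Theorem~\ref{dich}.

Let $w_0(x):=x^{q-1}$. By concavity of $s:=s_{1/2}$,
\[
s'\,w_0\circ s\le(s(x)/x)^q\,w_0\le\big((3/2)^q-qx/3\big)w_0.
\]
Moreover $(1-z)\,w_0\circ m_{\pm z}\le(1-z)^qw_0$, $\int_{m_{-z}(x)}^{m_z(x)}w_0\le z^q/q$ and $\frac12w_0\circ m_{1/2}\le1$. Therefore
\[
(G-a)w_0\le-\tfrac q3x^q+\epsilon(1+q^{-2}),\qquad(G-a)1=\gamma_\epsilon-x,
\]
where $\gamma_\epsilon:=\frac12-\theta_A-\frac\epsilon2-a$. As $\epsilon\to0$, $\gamma_\epsilon$ tends to the value of $\psi_0(1)-\min\psi_0$ at $\epsilon=0$, which is positive. Since $x\le x^q$, the weight $w:=w_0-q/3$ satisfies
\[
(G-a)w\le-\tfrac q3\gamma_\epsilon+\epsilon(1+q^{-2})<0
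\]
for small $\epsilon$. Lemma~\ref{weight}(2) gives the first part of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $x_1:=\frac16$, $x_2:=\frac12$ and $b_1(x):=9(x_1-x)(x_2-x)(\frac56-x)$. Then $b_1'(x_1)=-2$ and $b_1'(x_2)=1$. For large $N$ and small $\epsilon>0$ take
\[
b=Nb_1,\qquad\mu=0,\qquad\nu=\tfrac25\delta_{2/5}+\tfrac{16}3\delta_{-2/3},\qquad\Lambda=\epsilon\delta_1.
\]
Then $\theta_a=\theta_A=5N/8$, and the right-hand side of \eqref{old} is infinite. Mutations apply $F_1(x):=(2+3x)/5$ at rate $1$ and $F_2(x):=x/3$ at rate $8$. We have $F_1(x_1)=x_2$ and $F_2(x_2)=x_1$, while $x_i$ is not in the range of $F_i$. Moreover $Gg=G^0g+\epsilon(\int_0^1g-g)$, where
\[
G^0g:=N(b_1g)'+\tfrac35\,g\circ F_1+\tfrac83\,g\circ F_2-9g.
\]
For $q\in\R$ consider the following matrix and its Perron root:
\[
M_q:=\begin{pmatrix}-2qN-9&(3/5)^q\\8\cdot3^{-q}&qN-9\end{pmatrix},\qquad\psi(q):=-9+\frac{-qN+\sqrt{9q^2N^2+32\cdot5^{-q}}}2.
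\]
As $N\to\infty$, the convex functions $u\mapsto\psi(u/N)+9$ converge to $\frac12(-u+\sqrt{9u^2+32})$. This limit has its unique minimum $8/3$ at $u=2/3$. So the minimizer $q$ of $\psi$ satisfies $qN\to2/3$, and the right Perron vector $(1,\gamma)^T$ of $M_q$ satisfies $\gamma\to4$. Take $N$ so large that $q\in(0,1)$ and $3\le\gamma\le5$. Put $a:=\psi(q)-\epsilon$.

\emph{Upper bound.} Let $d(x):=|(x-x_1)(x-x_2)|$. Let $\rho$ be the continuous function which equals $1$ on $[0,x_1]$, equals $\gamma$ on $[x_2,1]$, and makes $(\frac56-x)\rho$ affine on $[x_1,x_2]$. Then $\rho\ge1$. On the three open intervals, $b_1\rho/d$ is affine with slopes $-9$, $-9(\gamma-2)$ and $-9\gamma$. So $w_0:=\rho\,d^{q-1}\ge1$ satisfies
\[
N(b_1w_0)'\le-9Nd^q+qN\,(b_1d'/d)\,w_0.
\]
Here $b_1d'/d$ is a polynomial with value $b_1'(x_i)$ at $x_i$. The function $w_0\circ F_i$ is singular only at $x_i$. Near $x_1$ and $x_2$, respectively,
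\[
\tfrac35\,w_0\circ F_1=(3/5)^q\gamma\,d^{q-1}+O(1),\qquad\tfrac83\,w_0\circ F_2=8\cdot3^{-q}d^{q-1}+O(1).
\]
By the eigenvector equation, the terms of order $d^{q-1}$ in $(G^0-\psi(q))w_0$ cancel at both points. Hence $(G^0-\psi(q))w_0\le-9Nd^q+C$, with $C$ independent of $N$.

The polynomial $k:=((\frac13-x)b_1)'$ satisfies $k(x_1)=-\frac13$ and $k(x_2)=-\frac16$. Fix $\tau\in(0,1)$ with $\tau\|k\|_\infty\le1$. The weight $w:=w_0+\tau(\frac13-x)$ satisfies
\[
(G^0-\psi(q))w\le N(-9d^q+\tau k)+C.
\]
On a fixed neighborhood of $\{x_1,x_2\}$ we have $k\le-1/7$. Outside it, $d^q\ge1/2$ for large $N$. So we can fix $N$ such that the right-hand side is at most $-2$. If $\epsilon\int_0^1w\le1$, then $Gw\le aw-1$, and Lemma~\ref{weight}(2) gives the first part of \eqref{goal}.

\emph{Lower bound.} Let $\Phi_t$ be the random smooth increasing flow of the model with $\epsilon=0$. Since $Q_t\ge e^{-\epsilon t}e^{tG^0}$, we have $D(t)\ge e^{-\epsilon t}\,\E|\Phi_t([0,1])|$. Let $A_t$ be the event that $\Phi_s(x_1)\in\{x_1,x_2\}$ for all $s\le t$ and $\Phi_t(x_1)=x_1$. The Feynman--Kac formula gives
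\[
\E[\Phi_t'(x_1)^p;A_t]=(e^{tM_p})_{11},\qquad p\in\R.
\]
The function $\psi$ is smooth and convex, with $\psi'>0$ on $(q,\infty)$. The G\"artner--Ellis theorem \cite[Thm.~2.3.6]{DZ}, applied to $t^{-1}\log\Phi_t'(x_1)$ given $A_t$, thus shows that $\alpha_t:=\P(A_t,\Phi_t'(x_1)>1)$ satisfies $\liminf_{t\to\infty}t^{-1}\log\alpha_t\ge\psi(q)$.

For fixed $t$ there is a non-degenerate interval $U$ with left endpoint $x_1$ such that $\P(\Phi_t(U)\supset U)\ge\alpha_t/2$. By independence of the increments of the flow, $D(nt)\ge|U|\,(e^{-\epsilon t}\alpha_t/2)^n$ for all $n$. Letting $n\to\infty$ and then $t\to\infty$, and using that $D$ is monotone, gives the second part of \eqref{goal}.
\end{proof}

\end{document}
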